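\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\cX{\mathcal X}\def\tX{\widetilde{\mathcal X}}\def\cB{\mathcal B}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cT{\mathcal T}\def\oM{\overline{\mathcal M}}
\def\fa{\mathfrak a}\def\fm{\mathfrak m}\def\fo{\mathfrak o}
\def\Pic{\operatorname{Pic}}\def\Spec{\operatorname{Spec}}\def\sm{{\rm sm}}

\begin{document}
\title{Torsion-stabilized modular curves of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX(N)$ be the closure of the modular curve $Y(N)$ in the stack of stable genus-1 curves marked by $\Gamma=(\ZZ/N\ZZ)^2$. Temkin described it for prime $N$, and we describe it for every $N$. It classifies the $\Gamma$-equivariant curves that have an affine action, a Drinfeld level structure on the core and, whenever $p^2\mid N$, a multiplication by $p$ whose fibers are the $\Gamma[p]$-orbits in Drinfeld's sense. It is an explicit blowup of the Katz--Mazur model, and is its universal toroidal modification. The dual graph over a supersingular point is a ball in the Bruhat--Tits tree, and the singularities are explicit double points of type $A$. In particular, $\cX(N)$ is regular exactly when $N$ is squarefree. We also show that the same blowup makes Lubin--Tate spaces of every height and level toroidal.
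\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wild level structures}

\subsubsection{The model $\cX(N)$}
If $p\mid N$, the $N$-torsion points of an elliptic curve collide modulo $p$. The Katz--Mazur model $\tX(N)$ lets them collide and records the multiplicities. It is regular, but many components of its $\FF_p$-fiber pass through each supersingular point. Motivated by work of Abramovich and Oort \cite{AO}, Temkin proposed to keep the points apart. He defined $\cX(N)$ as the closure of $Y(N)$ in $\oM_{1,\Gamma}$, where $\Gamma=(\ZZ/N\ZZ)^2$.

His main theorem \cite[\S4.3]{Tem} treats $N=p$ and has three parts. The stack $\cX(p)$ classifies the equivariant curves with an affine action and a Drinfeld level structure on the core. It is regular with normal crossings boundary. It is the blowup of $\tX(p)$ at the supersingular points.

\subsubsection{Higher level}
General $N$ is deferred in \cite{Tem} to a sequel, which to our knowledge has not appeared. It is announced in \cite[\S2.1]{Tem} that $\cX(N)$ can be cut out by affinity together with morphisms $\phi_p$ that imitate multiplication by $p$. We prove a precise form of this statement and determine the geometry of $\cX(N)$. The affinity condition and the idea of using $\phi_p$ are Temkin's.

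Two things change when $p^2\mid N$. First, an equivariant morphism $\phi_p$ with the right action on $\Pic^0$ is not enough, and one has to prescribe its fibers (Remark~\ref{needed}). Second, $\cX(N)$ is singular, so it can no longer be identified by showing that tangent spaces are two-dimensional.

\subsubsection{Related work}
The tangencies between Igusa components that underlie our charts were computed in \cite[\S13.8]{KM}. Fargues \cite{Far} related valuations of torsion points to the Bruhat--Tits building. The tree also appears in Weinstein's semistable models \cite{Wei}, which require a ramified base change, whereas we stay over $\ZZ$. Yoshida \cite{Yos} resolved Lubin--Tate spaces of level $\varpi$ by blowups; see also \cite{Tak}. Close relatives in equal characteristic are Puttick's ferns \cite{Put} and the toroidal compactifications of Fukaya, Kato and Sharifi \cite{FKS}.

\subsection{Overview of the paper}
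In \S\ref{blowsec} we blow up $\tX(N)$ along the loci where subgroups of $\Gamma$ map to zero, and compute the local rings of the resulting stack $\cB$. In \S\ref{curvesec} we formulate three conditions on an equivariant curve, denoted $(\flat)$, (D) and $(\phi_p)$. We prove that $\cB=\cX(N)$, check that its universal curve satisfies the conditions, and classify their geometric solutions.

In \S\ref{mainsec} we attach a point of $\cB$ to every solution over an Artin ring and show that the solution is determined by this point. This gives the main result, Theorem~\ref{main}, which extends all three parts of Temkin's theorem to every $N$. The proof does not use the prime case.

Theorem~\ref{height} extends toroidality to one-dimensional formal modules of any height, and hence to Harris--Taylor Shimura varieties of any Drinfeld level. We do not give a functorial description in that generality. The appendix contains the charts on stable curves that we use.

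\subsection{Conventions}
Schemes are locally noetherian, and $k$ is an algebraically closed field. We fix $N\ge2$, write $\Gamma_p$ for the $p$-primary part of $\Gamma$, and write $a\sim b$ if $a$ and $b$ differ by a unit. Two ideals are \emph{comparable} if one contains the other. A pair $(T,T^\circ)$ is \emph{toroidal} if $T$ is log regular \cite{Kat} and $T^\circ$ is the locus where the log structure is trivial.

A \emph{$\Gamma$-stable curve} is an object $(E,(P_\gamma)_{\gamma\in\Gamma})$ of $\oM_{1,\Gamma}$. Its \emph{core} $E\to E_0$ is the contraction of all rational trees. The fibers of $E_0$ are smooth or polygons, and its formation commutes with base change \cite[Appendix A]{Tem}. A node with local equation $ab=\pi$ has \emph{modulus} $\pi$. The group $\Pic^0$ classifies line bundles of degree zero on every component of every fiber.

\section{A blowup of the Katz--Mazur model}\label{blowsec}

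\subsection{The torsion blowup}

\subsubsection{The Katz--Mazur model}\label{KMsec}
The stack $\tX=\tX(N)$ classifies generalized elliptic curves $E_0$ with a Drinfeld level structure $\Gamma\to E_0^\sm$ that meets all components of all geometric fibers. We use the following facts from \cite[Chapters 5, 10, 13]{KM}, \cite{Con} and \cite{Ces}.

It is a regular two-dimensional Deligne--Mumford stack, proper and flat over $\ZZ$, in which $Y(N)$ is dense. At a cusp the universal curve is the Tate curve with $N$ sides. Away from the supersingular points of characteristic dividing $N$, the stack is smooth over $\ZZ[\zeta_N]$, and the cusps are \'etale over $\ZZ[\zeta_N]$.

Consider a supersingular $k$-point of characteristic $p$, where $p^n\Vert N$ and $n\ge1$. Let $A$ be its complete local ring, and let $F$ be the formal group law of $E_0$ in a coordinate $t$. For $\gamma\in\Gamma_p$ put $t_\gamma=t(P_\gamma)$. Call $\gamma$ \emph{primitive} if it has order $p^n$. For any basis $e_1,e_2$ of $\Gamma_p$, the elements $t_{e_1},t_{e_2}$ are regular parameters of $A$. The Igusa branches are the divisors $t_\gamma=0$ with $\gamma$ primitive.

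Put $\theta(T)=[p](T)/T$. Then
\[
t_{\gamma+\delta}=F(t_\gamma,t_\delta),\qquad t_{p\gamma}=\theta(t_\gamma)t_\gamma,\qquad \theta(t_\gamma)\in\fm_A .
\]
For $j\le n$, Drinfeld's condition says that $[p^j](T)\sim\prod_{\delta\in\Gamma[p^j]}F(T,t_\delta)$. Taking $j=1$, and comparing the linear terms for $j=n$ and $j=n-1$, we get
\begin{equation}\label{product}
t_{p\gamma}\sim\prod_{\delta\in\Gamma[p]}t_{\gamma+\delta},
\qquad\qquad p\sim\prod_{\gamma\ \text{primitive}}t_\gamma .
\end{equation}

\subsubsection{The ideals $\fa_K$}
Let $I_\gamma\subset\cO_{\tX}$ be the locally principal ideal of the locus $P_\gamma=P_0$. For a subgroup $K\subset\Gamma$ set $\fa_K=\sum_{\gamma\in K}I_\gamma$. By the group law it suffices to sum over generators of $K$. Let $\cB\to\tX$ be the blowup along $\prod_{K\ne0}\fa_K$. In a local ring of $\cB$ any two ideals $I_\gamma,I_\delta$ are comparable, because their sum is principal.

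At a $k$-point of $\tX$, the ideal $\fa_K$ is trivial unless $K$ lies in the kernel of $\Gamma\to E_0(k)$. This kernel is cyclic except at the supersingular points of characteristic dividing $N$. So $\cB=\tX$ away from these points, and for the rest of \S\ref{blowsec} we work over $A$.

\begin{lem}\label{frob}
Let $A\to O$ be a local homomorphism, and let $K\subset\Gamma_p$ be a subgroup with $pK$ non-cyclic. If $\fa_KO=(t_\gamma)$ with $\gamma\in K$, then $\fa_{pK}O=(t_{p\gamma})=(t_\gamma^{p^2})$.
\end{lem}
\begin{proof}
Since $\Gamma[p]\subset pK$, we have $t_\delta\in\fm_Ot_\gamma$ for $\delta\in\Gamma[p]$. Hence $t_{\gamma+\delta}\sim t_\gamma$, and $t_{p\gamma}\sim t_\gamma^{p^2}$ by \eqref{product}. For any $\gamma'\in K$, each of the $p^2$ factors of $t_{p\gamma'}$ is divisible by $t_\gamma$.
\end{proof}

\subsubsection{The tree}
A subgroup of $\Gamma_p$ containing a primitive element has the form
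\[
K_d=\langle e_1,p^de_2\rangle,\qquad 0\le d\le n,
\]
in a suitable basis. We call $d$ its \emph{depth}. These subgroups are the vertices of a tree $\cT_n$ whose edges are the inclusions of index $p$. It is the ball of radius $n$ in the Bruhat--Tits tree of $\mathrm{PGL}_2(\QQ_p)$. A vertex is \emph{inner} if $d<n$. Every non-cyclic subgroup of $\Gamma_p$ is $p^jK$ for an inner vertex $K$. By Lemma~\ref{frob}, blowing up only the $\fa_K$ with $K$ inner already produces $\cB$.

\subsection{Local structure}

\subsubsection{Charts}
Given a basis, put $x=t_{e_1}$, $y_j=t_{p^je_2}$ and $y=y_0$. For $0\le d<n$ consider the following local rings.
\begin{itemize}
\item[(a)] \emph{The vertex $K_d$.} The localization of $A[u]/(uy_d-x)$ at the closed point $u=\lambda$, where $\lambda\in k\setminus\FF_p$.
\item[(b)] \emph{The edge $K_d\supset K_{d+1}$ with $d\le n-2$.} The localization of
\[
A[u,v]/(uy_d-x,\ uv-\theta(y_d))
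\]
at the closed point $u=v=0$.
\item[(c)] \emph{The edge $K_d\supset K_{d+1}$ with $d=n-1$.} The localization of $A[u]/(uy_d-x)$ at the closed point $u=0$.
\end{itemize}

\begin{lem}\label{charts}
These rings are exactly the local rings of $\cB_A=\cB\times_{\tX}\Spec A$ at its closed points. The rings (a) and (c) are regular, with parameters $y,u-\lambda$ and $y,u$ respectively. The ring (b) is defined in a regular ring with parameters $u,v,y$ by an equation
\[
uv=\text{unit}\cdot y^{m_d},\qquad m_d=(p^2-1)p^{2d}.
\]
\end{lem}
\begin{proof}
Localize $A[u]/(uy_d-x)$ at any closed point $u=\lambda$ over $\fm_A$. The relation eliminates $x$, so the ring is regular with parameters $y,u-\lambda$. In it $\fa_{\Gamma_p}=(y)$, so Lemma~\ref{frob} gives
\[
\fa_{p^j\Gamma_p}=(y_j),\qquad y_j\sim y^{p^{2j}}\qquad(j<n).
\]
Thus $y_d\neq0$, and $\theta(y_d)\sim y^{m_d}$ if $d\le n-2$. This proves the description of the three rings. It also shows that they are normal domains birational to $A$, with $u=x/y_d$ and $v=y_{d+1}/x$.

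In each of them $x\in(y_d)$ and $y_{d+1}\in\fm x$. For a primitive $\gamma=ae_1+be_2$ we claim that
\begin{equation}\label{sizes}
t_\gamma\sim y_j\ \text{ if }\gamma\in K_j\setminus K_{j+1},\ j\le d;
\qquad t_\gamma\sim x\ \text{ if }\gamma\in K_{d+1}.
\end{equation}
In the first case $t_\gamma/y_j\equiv ax/y_j+b/p^j$ modulo $\fm$. This is non-zero, since the residue of $x/y_j$ is $0$ or $\lambda\notin\FF_p$. In the second case $t_\gamma/x\equiv a\ne0$. Any inner vertex has the form $K=\langle\gamma\rangle+p^j\Gamma_p$, so $\fa_K=(t_\gamma,y_j)$ is principal by \eqref{sizes}. Hence each of our rings dominates a local ring of $\cB_A$. The latter contains $u$, and $v$ in case (b), because the ideals $(x,y_j)$ are principal in it. So the two rings coincide.

Conversely, let $O$ be the local ring of a closed point of $\cB_A$. Choose a primitive $e_1$ for which the ideal $t_{e_1}O$ is smallest, and complete it to a basis. Let $d<n$ be maximal with $x\in y_dO$, and put $u=x/y_d$. If $u$ were congruent to some $a\in\FF_p^\times$, then $e_1-ap^de_2$ would give a smaller ideal. So the residue of $u$ is either $0$ or outside $\FF_p$. If it is $0$ and $d\le n-2$, then $y_{d+1}/x\in\fm_O$ by the maximality of $d$. Thus $O$ dominates one of our rings, and equals it because $\cB_A$ is separated.
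\end{proof}

\subsubsection{The exceptional fiber}
\begin{cor}\label{tree}
The pair $(\cB,Y(N))$ is toroidal, and $\cB$ is normal. The reduced closed fiber of $\cB_A$ is a union of lines $L_K\cong\PP^1_k$ indexed by the inner vertices. These lines and the Igusa branches have dual graph $\cT_n$. If $K$ has depth $d$, then $p$ vanishes along $L_K$ to order $(p^2-1)p^{2n-2+d}$.
\end{cor}
\begin{proof}
By \eqref{product} and \eqref{sizes}, in each chart $p$ is a unit times a monomial in $u$ and $y$. Its zero set is $y=0$ in cases (a) and (b), and $uy=0$ in case (c). So the pair is toroidal at these points. At all other points use \S\ref{KMsec}.

By \eqref{sizes}, a point determines its vertex or edge, and it lies in the chart of any basis adapted to that vertex or edge. Thus each edge gives one point. The points of a vertex $K$ form a curve with coordinate $u$. Its closure $L_K$ maps birationally onto the line $\PP(\fa_K/\fm_A\fa_K)$, and hence is a line. In chart (b) the branches $y=v=0$ and $y=u=0$ belong to $L_{K_d}$ and $L_{K_{d+1}}$. In chart (c) the branch $y=0$ belongs to $L_{K_{n-1}}$, and $u=0$ is the Igusa branch of $K_n=\langle e_1\rangle$. This gives the dual graph.

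Put $\ell=(p-1)p^{n-1}$. The number of primitive elements of $K_j$ is $\ell(p+1)p^{n-1}$ for $j=0$, and $\ell p^{n-j}$ for $j\ge1$. So in chart (a) the order of $p$ is
\[
\ell\Big((p+1)p^{n-1}+\sum_{j=1}^dp^{n-j}(p^{2j}-p^{2j-2})\Big)=(p^2-1)p^{2n-2+d}.\qedhere
\]
\end{proof}

The same count shows that in chart (c)
\begin{equation}\label{outer}
p\sim u^{(p-1)p^{n-1}}\,y^{(p^2-1)p^{3n-3}}.
\end{equation}

\section{$\Gamma$-marked genus-1 curves}\label{curvesec}

\subsection{The conditions}
As in \cite{Tem}, a \emph{$\Gamma$-marked curve} is a $\Gamma$-stable curve $E/S$ with an action of $\Gamma$ such that $\gamma P_\delta=P_{\gamma+\delta}$.

\subsubsection{Affinity}
Let $Z$ be a component of a geometric fiber of $E$. On the universal curve over the strict local ring of $\oM_{1,\Gamma}$, let $\omega$ generate the sections of the dualizing sheaf. Let $\rho_Z$ be the product of the moduli of the nodes between $Z$ and the core. By Lemmas~\ref{separate} and \ref{versal}, the form $\omega_Z=\omega/\rho_Z$ is regular and non-vanishing at the generic point of $Z$. We pull it back to $E$. It is well defined up to a unit of the base, and is dual to the scaled vector field of \cite[\S4.2]{Tem}. The action is \emph{affine} if the following holds.
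\begin{itemize}
\item[$(\flat)$] $\Gamma$ acts trivially on $\Pic^0_{E/S}$, and for each $Z$ the stabilizer of $Z$ preserves $\omega_Z$.
\end{itemize}

\begin{lem}\label{unique}
An automorphism of a $\Gamma$-stable curve that fixes the marked points and acts trivially on $\Pic^0$ is trivial. In particular, a $\Gamma$-stable curve has at most one affine action.
\end{lem}
\begin{proof}
The automorphism scheme is unramified, so we may work over $k$. The automorphism fixes a smooth point on each component of the core and is trivial on $\Pic^0$. Hence it is trivial on the core. Every other component is rational with three fixed points.
\end{proof}

\subsubsection{The core}
By stability, $\Gamma$ acts transitively on the components of each geometric fiber of $E_0$. If it also acts trivially on $\Pic^0$, then \cite[II.3.2]{DR} gives $E_0$ a unique structure of a generalized elliptic curve with origin $P_0$ on which $\Gamma$ acts by translations. The second condition is the one denoted $(\phi_p)$ in \cite{Tem} when $N=p$.
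\begin{itemize}
\item[(D)] The homomorphism $\Gamma\to E_0^\sm(S)$ is a Drinfeld level structure.
\end{itemize}

\subsubsection{Multiplication by $p$}
For $p\mid N$, let $E'$ be the stabilization of $E$ with respect to the points indexed by $p\Gamma$. The group $p\Gamma$ acts on $E'$, and the contraction $E\to E'$ identifies the groups $\Pic^0$.
\begin{itemize}
\item[$(\phi_p)$] There is an $S$-morphism $\phi\colon E\to E'$ with the following two properties.
\begin{itemize}
\item[(1)] We have $\phi(P_0)=P_0$ and $\phi\circ\gamma=(p\gamma)\circ\phi$, and $\phi^*$ is multiplication by $p$ on $\Pic^0$.
\item[(2)] Let $U\subset E^\sm\cap\phi^{-1}(E'^{\sm})$ be the open set where $\phi$ is quasi-finite. Then, as Cartier divisors on $U\times_SU$,
\[
U\times_{E'}U=\sum_{\delta\in\Gamma[p]}\mathrm{Graph}(\delta).
\]
\end{itemize}
\end{itemize}
If the core is smooth, then $\phi$ descends to an endomorphism of $E_0$, which is $[p]$ by (1). All three conditions are stable under base change.

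\subsection{Scaled coordinates}

\subsubsection{Notation}\label{coord}
Let $E$ be a $\Gamma$-marked curve over an Artin local ring $R$ with residue field $k$. Let $\cE/\cO$ be the universal deformation of the $\Gamma$-stable curve $E_k$. The map $P\mapsto[P-P_0]$ identifies the core near $P_0$ with $\Pic^0$ near the origin. We choose a coordinate $t$ at the origin once, on the universal deformation of the stabilization of $(E_k,P_0)$. Then the same $t$, $F$ and $\theta$ serve over $\cO$, over $R$ and over the local ring of $\tX$.

Let $Z_1,\dots,Z_r$ be the chain of rational components leading from the core to $P_0$. Let $H_i$ be the stabilizer of $Z_i$, and put $H_{r+1}=0$. Thus $\gamma\in H_i$ if and only if the path from the core to $P_\gamma$ passes through $Z_i$. By transitivity, every component outside the core is a translate of some $Z_i$.

Lemmas~\ref{separate} and \ref{versal} provide moduli $\pi_i\in\cO$, their products $\rho_i=\pi_1\cdots\pi_i$, and coordinates $z_i=t/\rho_i$ on $Z_i$. For $\gamma\in H_i$ put
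\[
c_i(\gamma)=t_\gamma/\rho_i,\qquad F_i(a,b)=\rho_i^{-1}F(\rho_ia,\rho_ib).
\]
All divisions are performed over $\cO$, and the results are then mapped to $R$. The element $c_i(\gamma)$ is a unit if $\gamma\notin H_{i+1}$, and it equals $\pi_{i+1}c_{i+1}(\gamma)$ for $0\ne\gamma\in H_{i+1}$. The law $F_i$ is additive modulo $\rho_i$.

\subsubsection{The group law}
\begin{lem}\label{law}
If the action is affine, then $\gamma^*z_i=F_i(z_i,c_i(\gamma))$ over $R$ for all $\gamma\in H_i$. Consequently $c_i\colon H_i\to(R,F_i)$ is a homomorphism, and
\[
c_i(p\gamma)=\theta(t_\gamma)\,c_i(\gamma).
\]
\end{lem}
\begin{proof}
By universality, $\gamma$ extends to an automorphism $g$ of $\cE$ lying over an automorphism of $\cO$ that fixes the point $\cO\to R$. It preserves the nodes between $Z_i$ and the core, so $g^*\rho_i=\alpha\rho_i$ with $\alpha\in\cO^\times$.

We have $[gP-P_0]=g_*[P-P_{-\gamma}]$, and $g$ acts trivially on $\Pic^0$ over $R$. Hence $g^*t=w\cdot(t-_Ft_{-\gamma})$ and $g^*\omega=\beta\omega$, where the units $w$ and $\beta$ become $1$ over $R$. Dividing by $g^*\rho_i$ and restricting to $R$ gives
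\[
\gamma^*z_i=\alpha^{-1}\big(z_i-_{F_i}c_i(-\gamma)\big),\qquad
\gamma^*\omega_{Z_i}=\alpha^{-1}\omega_{Z_i}.
\]
Affinity forces $\alpha=1$ in $R$. Evaluating at $P_0$ shows that $c_i(\gamma)$ is the $F_i$-inverse of $c_i(-\gamma)$, which gives the formula. Evaluating it at $P_\delta$ shows that $c_i$ is a homomorphism.
\end{proof}

In particular, over $k$ the group $H_i/H_{i+1}$ acts faithfully on $Z_i$ by translations, with $\infty$ as the only fixed point. If $r>0$, then $k$ has characteristic $p>0$ and $pH_i\subset H_{i+1}$.

\subsection{The universal curve over $\cB$}
Let $\cI_\gamma$ be the ideal of $P_\gamma$ on the generalized elliptic curve $E_0/\cB$, and put $I_{\gamma\delta}=I_{\delta-\gamma}$. By Lemma~\ref{separate}, the blowup $E$ of $E_0$ along $\prod_{\gamma\ne\delta}(\cI_\gamma+I_{\gamma\delta})$ is a $\Gamma$-stable curve. Translations permute these ideals, so $E$ is $\Gamma$-marked.

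\begin{lem}\label{universal}
The curve $E/\cB$ satisfies $(\flat)$, {\rm(D)}, and $(\phi_p)$ for every $p\mid N$.
\end{lem}
\begin{proof}
Condition (D) holds by construction. Condition $(\flat)$ holds by flatness, since over $Y(N)$ each $\omega_Z$ is a multiple of the invariant differential. Similarly, the identities in $(\phi_p)$ hold over $Y(N)$, and both divisors in (2) are flat over $\cB$. So it is enough to extend $[p]$ to a morphism $E\to E'$.

First, $[p]$ extends to a finite morphism of the cores $E_0\to E_0'$. This is only an issue at a cusp. There, on the Tate curve with $q=s^N$, the components of $E_0$ and $E_0'$ correspond to $|z|=|s|^j$ and $|z|=|s|^{pj}$. The map $z\mapsto z^p$ raises both coordinates at each node to the $p$-th power.

The pullback of the divisor $P_{p\gamma}$ is $\sum_{\epsilon\in\Gamma[p]}P_{\gamma+\epsilon}$, again by flatness. The curve $E'$ is the blowup of $E_0'$ given by Lemma~\ref{separate}. So we must show that, for $p\gamma\ne p\delta$, the ideal
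\[
\prod_{\epsilon\in\Gamma[p]}\cI_{\gamma+\epsilon}\ +\prod_{\epsilon\in\Gamma[p]}I_{\gamma+\epsilon,\delta}
\]
is principal in each local ring of $E$.

In such a ring, $\cI_\gamma+\cI_{\gamma'}=\cI_\gamma+I_{\gamma\gamma'}$ is principal for all $\gamma'$. Hence the $\cI_\gamma$ are totally ordered, as are the $I_\gamma$. Choose $\gamma$ in its $\Gamma[p]$-coset so that $\cI_\gamma$ is smallest. Then choose $\delta$ in its coset so that $I_{\gamma\delta}$ is smallest. With these choices
\[
\cI_{\gamma+\epsilon}=\cI_\gamma+I_\epsilon,\qquad I_{\gamma+\epsilon,\delta}=I_{\gamma\delta}+I_\epsilon .
\]
Since $\cI_\gamma$ and $I_{\gamma\delta}$ are comparable, so are the two products.
\end{proof}

\begin{lem}\label{closure}
The morphism $\cB\to\oM_{1,\Gamma}$ identifies $\cB$ with $\cX(N)$.
\end{lem}
\begin{proof}
The stack $\cB$ is reduced and proper, and $Y(N)$ is dense in it. So we need only show that the morphism is a closed immersion. By properness, it suffices to check full faithfulness on points with values in Artin rings $R$ as in \S\ref{coord}.

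Take two $R$-points of $\cB$ and an isomorphism of their $\Gamma$-stable curves. By Lemma~\ref{unique}, it is equivariant and is determined by its effect on the cores. It therefore identifies the images of the two points in $\tX(R)$. Locally over $\tX$, the blowup $\cB$ is closed in a product of projective spaces with homogeneous coordinates $(t_\gamma)_{\gamma\in K}$, where $0\ne K\subset H_1$. The coordinates of an $R$-point are $(c_i(\gamma))_{\gamma\in K}$, where $i$ is maximal with $K\subset H_i$. They are determined by the curve, so the isomorphism comes from a unique isomorphism in $\cB(R)$.
\end{proof}

\subsection{Geometric points}
Let $E/k$ satisfy $(\flat)$ and (D). Then $H_1$ is the kernel of $\Gamma\to E_0(k)$. If $N$ is invertible in $k$, then $H_1=0$ and $E=E_0$.

Suppose now that $k$ has characteristic $p$ and $p^n\Vert N$ with $n\ge1$. If $E_0$ is not supersingular, then $H_1$ is cyclic of order $p^n$, and $H_i=p^{i-1}H_1$. In the supersingular case $H_1=\Gamma_p$, and we use $(\phi_p)$ to find the chain $\cH=\{H_1,\dots,H_{r+1}\}$.

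\subsubsection{The action of $\phi$ on components}
The chain $Z'_1,Z'_2,\dots$ of $E'$ consists of those $Z_i$ for which $H_i\cap p\Gamma\ne H_{i+1}\cap p\Gamma$. Its stabilizers $H'_j$ are the distinct groups among the $H_i\cap p\Gamma$.

\begin{lem}\label{components}
Assume that $E_0$ is supersingular and $(\phi_p)$ holds. Then $\{pH_i\}=\{H_i\cap p\Gamma\}$. If $pH_i=pH_{i+1}$, then $\phi$ contracts $Z_i$. Otherwise it maps $Z_i$ onto the component $Z'_j$ with $H'_j=pH_i$.
\end{lem}
\begin{proof}
Suppose that $Z_i$ maps onto a component $Z'$. By (2), the general fibers over $Z'$ are $\Gamma[p]$-orbits. So $p\gamma$ stabilizes $Z'$ exactly when $\gamma\in H_i+\Gamma[p]$, and it acts trivially on $Z'$ exactly when $\gamma\in H_{i+1}+\Gamma[p]$. Thus the stabilizer of $Z'$ in $p\Gamma$ is $pH_i$, and the kernel of its action is $pH_{i+1}$. These groups differ, because $Z'$ lies in the tree of $E'$.

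The image of $Z_1\cup\dots\cup Z_r$ is connected and joins the core to $P_0$, so it contains every $Z'_j$. Therefore each step $H'_j\supset H'_{j+1}$ is one of the steps $pH_i\supset pH_{i+1}$. Both chains run from $p\Gamma_p$ to $0$, so they coincide, and the remaining claims follow.
\end{proof}

\subsubsection{Classification}
\begin{lem}\label{chains}
Assume that $E_0$ is supersingular, and that $(\phi_p)$ holds if $n\ge2$. Then for some basis and some $d<n$, the chain $\cH$ is one of the following, with repetitions omitted:
\begin{align*}
\text{vertex type:}&\quad K_0,\dots,K_d,\ pK_d,\ p^2K_d,\ \dots\\
\text{edge type:}&\quad K_0,\dots,K_d,\ K_{d+1},\ pK_d,\ pK_{d+1},\ p^2K_d,\ \dots
\end{align*}
\end{lem}
\begin{proof}
The equality $\{pH_i\}=\{H_i\cap p\Gamma\}$ holds trivially if $n=1$, and by Lemma~\ref{components} otherwise. Let $K_l$ be the smallest member of $\cH$ that contains a primitive element $e_1$. The larger members are among the $K_j$, and all $K_j$ with $j<l$ occur because $pH_i\subset H_{i+1}$. The member $H$ following $K_l$ satisfies
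\[
pK_l\subset H\subset K_l\cap p\Gamma=pK_{l-1},
\]
where $K_{-1}=K_0$. The outer groups have index at most $p$, so $H$ is one of them.

By the equality above, the members contained in $H$ are exactly the groups $pH_i$ contained in $H$. Each non-zero one is thus $p$ times a strictly larger member, and this determines the rest of $\cH$ by descending induction. We get the vertex type with $d=l$ if $H=pK_l$ and $l<n$. Otherwise we get the edge type with $d=l-1$.
\end{proof}

For $0\le j<n$, let $X_j$ and $Y_j$ be the last components of the chain on the paths to $P_{p^je_1}$ and $P_{p^je_2}$. In the edge type the chain reads
\begin{equation}\label{order}
Y_0,\dots,Y_d,\ X_0,\ Y_{d+1},\ X_1,\ \dots,\ Y_{n-1},\ X_{n-1-d},\ X_{n-d},\dots,X_{n-1}.
\end{equation}
In the vertex type it is the same, except that $X_j=Y_{d+j}$ for $j\le n-1-d$. By Lemma~\ref{components}, $\phi$ maps $X_j$ onto $X_{j+1}$ and $Y_j$ onto $Y_{j+1}$ for $j\le n-2$.

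\section{A functorial description of $\cX(N)$}\label{mainsec}

\subsection{Deformations}
Let $R$ be an Artin local ring with residue field $k$. By a \emph{solution} over $R$ we mean a $\Gamma$-marked curve satisfying $(\flat)$ and (D). If the core is supersingular, $k$ has characteristic $p$ and $p^2\mid N$, then a solution also includes a morphism $\phi$ as in $(\phi_p)$.

\subsubsection{The retraction}\label{retraction}
We attach a point of $\cB(R)$ to each solution. The core gives a point of $\tX(R)$, and nothing more is needed where $\cB=\tX$. In the supersingular case, choose a basis as in Lemma~\ref{chains} for the closed fiber. Then $Y_d=Z_{d+1}$, and we put
\[
u=\frac{c_{d+1}(e_1)}{c_{d+1}(p^de_2)}.
\]
Clearly $uy_d=x$ in $R$. In the vertex type the residue of $u$ is not in $\FF_p$, because $c_{d+1}$ embeds $K_d/pK_d$ into $k$. In the edge type $u\sim\pi_{d+2}$. If moreover $d\le n-2$, we put
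\[
v=\frac{c_{d+2}(p^{d+1}e_2)}{c_{d+2}(e_1)}\sim\pi_{d+3}.
\]
Then Lemma~\ref{law} gives
\[
uv=\frac{\pi_{d+2}\,c_{d+2}(p^{d+1}e_2)}{c_{d+1}(p^de_2)}
=\frac{c_{d+1}(p^{d+1}e_2)}{c_{d+1}(p^de_2)}=\theta(y_d).
\]
These are the defining relations of the charts in Lemma~\ref{charts}.

So in all cases we obtain a point $b\in\cB(k)$ and a local homomorphism $B\to R$, where $B$ is the complete local ring of $\cB$ at $b$. The construction is functorial in $R$. By \eqref{sizes}, the fiber of the universal curve at $b$ has the same type as $E_k$. Applied to the universal curve over $B$, the construction returns the identity of $B$, since the scaled ratios are then actual ratios.

\subsubsection{Rigidity}
\begin{lem}\label{rigid}
Let $R=k$ or $R=k[\varepsilon]/(\varepsilon^2)$. If the homomorphism $B\to R$ attached to a solution factors through $k$, then the solution is isomorphic to the pullback of the universal one at $b$.
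\end{lem}
\begin{proof}
Both solutions have the same core with its level structure, and the same chain $\cH$. We show that everything else is determined by $b$. We may assume $r>0$. Then $p=0$ in $R$, and $t_\gamma=0$ for all $\gamma\in H_1$. Hence $\theta(t_\gamma)=0$.

\emph{Step 1. All $\pi_i$ vanish.} We have $\pi_1\sim t_\gamma=0$ for $\gamma\in H_1\setminus H_2$. Suppose that some $\gamma\in H_i\setminus H_{i+1}$ satisfies $p\gamma\notin H_{i+2}$. Then $\pi_{i+1}\sim c_i(p\gamma)=0$ by Lemma~\ref{law}. This accounts for all nodes in the non-supersingular case and in the vertex type. In the edge type it accounts for the nodes $Y_j\cap Y_{j+1}$ and $X_j\cap X_{j+1}$ of \eqref{order}.

The nodes $Y_d\cap X_0$ and $X_0\cap Y_{d+1}$, when present, have moduli $u=0$ and $v=0$. There remain the nodes $Y_{d+j}\cap X_j$ and $X_j\cap Y_{d+j+1}$ with $j\ge1$. Each of them is also a node of $E'$, with the same modulus $\pi$. It is the image under $\phi$ of the corresponding node with index $j-1$, neither of whose branches is contracted.

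By induction that earlier node has modulus $0$, so its complete local ring has a quotient $R[[a]]$ corresponding to a branch. The two coordinates at the image node pull back to non-units $f,g\in R[[a]]$ with $fg=\pi$. One of them, say $f$, is non-zero modulo $\fm_R$. By Weierstrass preparation, $R[[a]]/(f)$ is a non-zero free $R$-module. It is killed by $\pi$, so $\pi=0$.

It follows that $E$ and $E'$ are glued along sections from their cores and copies of $\PP^1_R$. Moreover, each $c_i\colon H_i/H_{i+1}\to R$ is additive.

\emph{Step 2. The morphism $\phi$, when it is present.} On the core it is $[p]$. A component $Z_i$ that is contracted over $k$ maps to an affine scheme, hence to a section. Any other $Z_i$ maps into the corresponding $Z'_j$, because this holds on a schematically dense open set.

The section $0$ of such a $Z_i$ is joined, through contracted components, either to the next non-contracted component or to $P_0$. So it maps to $Z'_j\cap Z'_{j+1}$ or to $P_0$, that is, to the section $0$ of $Z'_j$. In the same way $\infty$ maps to $\infty$.

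The divisors $Z_i\times_{Z'_j}Z_i$ and $\sum_{\delta\in H_i\cap\Gamma[p]}\mathrm{Graph}(\delta)$ are finite and flat over $Z_i$. By (2) they agree over a dense open subset, and hence everywhere. Restricting to $0$ and $\infty$ gives the zeros and poles of $\phi|_{Z_i}$, so
\begin{equation}\label{formula}
\phi|_{Z_i}(z)=\text{unit}\cdot\prod_{\delta\in H_i\cap\Gamma[p]}\big(z-c_i(\delta)\big).
\end{equation}
By equivariance, $\phi$ takes $\gamma\cdot0$ to $(p\gamma)\cdot0$ for $\gamma\in H_i$, and this determines the unit. Thus $\phi$ is determined by the marked curve.

\emph{Step 3. The special points.} The special points of $Z_i$ are $\infty$ and the $c_i(\gamma)$. If $H_i/H_{i+1}$ is cyclic, this configuration is unique up to scaling. Otherwise we are in the vertex type, $Z_i=X_j=Y_{d+j}$, and the configuration is determined by
\[
\lambda_j=c_i(p^je_1)/c_i(p^{d+j}e_2).
\]
Here $\lambda_0=u$ is the coordinate of $b$. If $j\le n-2-d$, then $\Gamma[p]\subset H_{i+1}$, so \eqref{formula} is a unit times $z^{p^2}$. Hence $\lambda_{j+1}=\lambda_j^{p^2}$.

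All the $Z_i$ with their special points are therefore determined by $b$. The other components are their translates, so the marked curve is determined as well.
\end{proof}

\begin{cor}\label{artin}
Every solution over an Artin local ring is pulled back from $\cB$.
\end{cor}
\begin{proof}
Consider the deformations, as solutions, of its closed fiber. Deformations of the stable curve are represented by $\cO$, and those of $\phi$ by a complete local ring of a Hom scheme. Extendability of the action is a closed condition, because Isom schemes of stable curves are finite and unramified. The remaining conditions assert equalities of morphisms, of forms, or of flat closed subschemes, so they are closed too. Hence these deformations are pro-represented by a complete noetherian local ring $D$.

By \S\ref{retraction} we have a homomorphism $B\to D$. By Lemma~\ref{rigid} with $R=k$, the universal curve over $B$ is one of our deformations. This gives $D\to B$, and the composition $B\to D\to B$ is the identity. By Lemma~\ref{rigid} with $R=k[\varepsilon]/(\varepsilon^2)$, the ring $D/\fm_BD$ has zero tangent space. So $B\to D$ is surjective, and both maps are isomorphisms.
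\end{proof}

\subsection{Main results}

\begin{theor}\label{main}
Let $N\ge2$, and let $\cX(N)$ be the closure of $Y(N)$ in $\oM_{1,\Gamma}$.

{\rm(i)} A $\Gamma$-stable curve belongs to $\cX(N)$ if and only if it has a $\Gamma$-marked structure satisfying $(\flat)$, {\rm(D)}, and $(\phi_p)$ for each prime $p$ with $p^2\mid N$. It then satisfies $(\phi_p)$ for all $p\mid N$.

{\rm(ii)} Contraction onto the core identifies $\cX(N)$ with the blowup of $\tX(N)$ along the product of the ideals $\fa_K$. Here $p$ runs over the primes dividing $N$, and $K$ over the non-cyclic subgroups of $\Gamma_p$ not contained in $p\Gamma$. The blowup is an isomorphism away from the supersingular points of characteristic dividing $N$.

{\rm(iii)} The stack $\cX(N)$ is normal and $(\cX(N),Y(N))$ is toroidal. Over a geometric supersingular point of characteristic $p$, where $p^n\Vert N$ and $n\ge1$, the exceptional lines and the Igusa branches have dual graph $\cT_n$. A line of depth $d$ has multiplicity $(p^2-1)p^{2n-2+d}$ in the $\FF_p$-fiber. For each $0\le d\le n-2$, the $(p+1)p^d$ points where a line of depth $d$ meets one of depth $d+1$ are singularities of type $A_{m-1}$, with $m=(p^2-1)p^{2d}$. There are no other singularities.

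{\rm(iv)} If $(T,T^\circ)$ is toroidal, then every morphism $T\to\tX(N)$ taking $T^\circ$ to $Y(N)$ factors uniquely through $\cX(N)$.

{\rm(v)} The following are equivalent: $N$ is squarefree; $\cX(N)$ is regular; $(\cX(N),Y(N))$ is log smooth over $(\Spec\ZZ,\Spec\ZZ[1/N])$.
\end{theor}
\begin{proof}
By Lemma~\ref{closure} we have $\cX(N)=\cB$. So (ii) and (iii) were proved in \S\ref{blowsec}.

(i) The conditions are necessary by Lemma~\ref{universal}. Whether a morphism factors through a closed substack can be tested on Artin local rings with algebraically closed residue fields. So they are sufficient by Corollary~\ref{artin}.

(iv) Work in a strict local ring $O$ of $T$ with a sharp chart $P$. The non-zero $t_\gamma$ are invertible on $T^\circ$, so they are monomials up to units \cite[Theorem 11.6]{Kat}. The Tor-vanishing of \cite[Theorem 6.1]{Kat} gives $JO\cap J'O=(J\cap J')O$ for ideals $J,J'$ of $P$. By Nakayama's lemma, a monomial in $JO$ therefore lies in $J$.

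If $\gamma+\delta=0$, then $t_\gamma\sim t_\delta$. Otherwise the monomial $t_{\gamma+\delta}\in(t_\gamma,t_\delta)$ is divisible by one of the two generators, say $t_\gamma$. Then $t_\delta\in(t_\gamma,t_{\gamma+\delta})=(t_\gamma)$. So every $\fa_K$ becomes invertible on $T$.

(v) The first two conditions are equivalent by (iii). If $N$ is squarefree, then at each point of characteristic $p\mid N$ the element $p$ is a unit times a monomial in regular parameters. Its non-zero exponents are $p-1$ or $p^2-1$, which are prime to $p$. This gives log smoothness.

If $p^2\mid N$, consider a point of type (c). Both exponents in \eqref{outer} are divisible by $p$. So the fiber of the sheaf of relative log differentials at this point surjects, by residues, onto $k^2$. The sheaf has generic rank one, hence it is not locally free.
\end{proof}

By (iv), the minimal regular model with normal crossings boundary that dominates $\tX(N)$ is obtained by resolving the double points in (iii).

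\begin{rem}\label{needed}
Property (2) cannot be removed from $(\phi_p)$ when $p^n\Vert N$ with $n\ge2$. Take a supersingular core, the chain $H_i=p^{i-1}\Gamma_p$, and arbitrary additive embeddings $c_i\colon H_i/H_{i+1}\to k$. Gluing the curves $\Gamma\times^{H_i}\PP^1$ gives a $\Gamma$-marked curve satisfying $(\flat)$ and (D), with $n$ independent parameters $\lambda_j\in k\setminus\FF_p$.

For $i<n$ there is an additive polynomial $f_i$ of degree $p^2$ with $f_i(c_i(\gamma))=c_{i+1}(p\gamma)$. Indeed, interpolate by an additive polynomial of degree at most $p$, and add $\prod_{a\in c_i(H_i)}(z-a)$. The $f_i$ define a morphism $\phi$ that contracts the leaves, satisfies (1), and has degree $p^2$ over every component. But the curve lies in $\cX(N)$ only if $\lambda_{j+1}=\lambda_j^{p^2}$ for all $j$.
\end{rem}

\subsection{Higher height}
Let $\fo$ be the ring of integers of a non-archimedean local field, with uniformizer $\varpi$ and residue field $\FF_q$. In this subsection $k=\overline{\FF}_q$ and $\Gamma=(\fo/\varpi^n)^h$. Let $A$ be the deformation ring of a one-dimensional formal $\fo$-module of height $h$ over $k$ with a Drinfeld structure of level $\varpi^n$. By \cite[\S4]{Dri}, it is regular of dimension $h$ and flat over $\fo$. Its maximal ideal is generated by the $t_\gamma$, and
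\[
[\varpi](T)\sim\prod_{\delta\in\Gamma[\varpi]}F(T,t_\delta).
\]
For a submodule $K\subset\Gamma$, let $\fa_K$ be the ideal generated by the $t_\gamma$ with $\gamma\in K$.

\begin{theor}\label{height}
The blowup $X$ of $\Spec A$ along $\prod_{K\ne0}\fa_K$ is toroidal with respect to the open set $\varpi\neq0$. If $(T,T^\circ)$ is toroidal, then every morphism $T\to\Spec A$ for which $\varpi$ is invertible on $T^\circ$ factors uniquely through $X$.
\end{theor}
\begin{proof}
The second claim is proved as Theorem~\ref{main}(iv). For the first, it suffices by \cite[Proposition 7.1]{Kat} to consider the local ring $O$ of a closed point. It has dimension $h$.

\emph{Step 1. The filtration.} The non-zero ideals $t_\gamma O$ form a chain $(\rho_1)\supsetneq\dots\supsetneq(\rho_r)$. Put $\rho_0=1$ and $\pi_i=\rho_i/\rho_{i-1}$. Let $H_i=\{\gamma\mid t_\gamma\in(\rho_i)\}$, $H_{r+1}=0$ and $c_i(\gamma)=t_\gamma/\rho_i$. Put $d_i=|H_i\cap\Gamma[\varpi]|$, and let $\nu(\gamma)$ be the largest $i$ with $\gamma\in H_i$.

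Suppose that $\gamma\notin\Gamma[\varpi]$ maximizes $\nu$ on its $\Gamma[\varpi]$-coset, and let $i=\nu(\gamma)$. Then $\nu(\gamma+\delta)=\min(i,\nu(\delta))$ for $\delta\in\Gamma[\varpi]$, so
\[
t_{\varpi\gamma}\sim\prod_{j\le i}\pi_j^{d_j}.
\]
Let $\Sigma$ be the set of indices $i$ that arise in this way, and put $\sigma(i)=\nu(\varpi\gamma)$. The map $\sigma$ is strictly increasing, $\sigma(i)>i$, and $H_{\sigma(i)}\cap\varpi\Gamma=\varpi H_i$. Its image is the set of $l$ for which $H_l\setminus H_{l+1}$ meets $\varpi\Gamma$.

\emph{Step 2. The chart.} For $i\in\Sigma$, let $i'$ be its predecessor in $\Sigma\cup\{0\}$, and put $\sigma(0)=0$. Dividing the relation for $i$ by the one for $i'$ and cancelling common factors, we get
\[
\prod_{\max(i,\sigma(i'))<j\le\sigma(i)}\pi_j\ \sim\ \text{a non-trivial monomial in }\pi_1,\dots,\pi_i .
\]
The index intervals on the left are non-empty and pairwise disjoint. Rescaling the $\pi_j$ successively by units, we turn these relations into equalities. They define a monoid $P$ and a homomorphism $P\to O$.

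The monoid $P$ is built from $0$ by repeating two operations. One adjoins a free generator. The other adjoins generators $a_1,\dots,a_s$ whose sum is a given non-zero element of the current monoid $Q$. In the second case, each element of the new group is uniquely $a+\sum n_ja_j$ with $a\in Q^{\rm gp}$ and $\min n_j=0$, and it lies in the new monoid exactly when $a\in Q$. Hence $P$ is fine, saturated and sharp, of rank $m=r-|\Sigma|$.

\emph{Step 3. The stratum.} Let $\overline O=O/(\pi_1,\dots,\pi_r)$. It is a $k$-algebra, and each $c_l\colon H_l/H_{l+1}\to\overline O$ is $\FF_q$-linear. Choose $\gamma_l\in H_l\setminus H_{l+1}$, in $\varpi\Gamma$ whenever possible. Then $\overline O$ is a localization of the $k$-algebra generated by the ratios $c_l(\gamma)/c_l(\gamma_l)$.

For $i\in\Sigma$ and $\gamma\in H_i$, the product formula gives in $\overline O$
\[
c_{\sigma(i)}(\varpi\gamma)=\epsilon_i\prod_{\delta\in H_i\cap\Gamma[\varpi]}\big(c_i(\gamma)+c_i(\delta)\big),
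\]
where the unit $\epsilon_i$ does not depend on $\gamma$. So the ratios with $\gamma\in\varpi\Gamma$ can be expressed through ratios of smaller index. It is therefore enough to let $\gamma$ run over a basis of $H_l/(H_{l+1}+H_l\cap\varpi\Gamma)$. These spaces are the graded pieces of $\Gamma/\varpi\Gamma$, so their dimensions add up to $h$. For each of the $m$ indices $l\notin\sigma(\Sigma)$, we may include $\gamma_l$ in the basis, and its ratio is $1$. Thus the maximal ideal of $\overline O$ has $h-m$ generators.

On the other hand, $h=\dim O\le\dim\overline O+m$ by \cite[Lemma 2.3]{Kat}. So $\overline O$ is regular of dimension $h-m$, which means that $O$ is log regular. Finally, $\varpi\sim\prod_{0\ne\delta\in\Gamma[\varpi]}t_\delta$, and this product involves $\rho_r$. Hence the log structure is trivial exactly where $\varpi$ is invertible.
\end{proof}

\begin{rem}
The ideals $\fa_K$ are defined globally on the integral models of Harris and Taylor \cite{HT} with Drinfeld level $\varpi^n$. At a closed point of the special fiber, the completed strict local ring is a power series ring over a ring $A$ as above, of height at most $h$ \cite[Proposition 4.5]{Dri}. The non-trivial $\fa_K$ come from this $A$. So blowing up their product gives toroidal models of these Shimura varieties for every $n$.
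\end{rem}

\appendix
\section{Separating sections}
We recall the standard construction of stable models by blowups, in the spirit of Knudsen and of Fulton--MacPherson \cite{FM}.

Let $O$ be a normal local domain with separably closed residue field. Let $C/O$ be a nodal genus-1 curve that equals its core and has smooth generic fiber. Let $P_\gamma$ be finitely many distinct sections of $C^\sm$ that meet all components of the closed fiber. Denote their ideals by $\cI_\gamma$, and let $I_{\gamma\delta}\subset O$ be the principal ideal of the locus $P_\gamma=P_\delta$.

\begin{lem}\label{separate}
Assume that $I_{\gamma\delta}$ and $I_{\gamma\epsilon}$ are comparable for all $\gamma,\delta,\epsilon$. Then the blowup of $C$ along $\prod_{\gamma\ne\delta}(\cI_\gamma+I_{\gamma\delta})$ is the unique stable extension of the marked generic fiber, and its core is $C$.

Let $Z_1,\dots,Z_r$ be the chain leading from the core to $P_0$, and let $t=z_0$ be a local equation of $P_0$ on $C$. There are $\pi_i\in\fm_O$ such that, with $\rho_i=\pi_1\cdots\pi_i$, the function $z_i=t/\rho_i$ is a coordinate on $Z_i$. The node $z_i=\infty$ has equation $z_{i-1}z_i^{-1}=\pi_i$. If $Z_i$ is the last member of the chain on the path to $P_\gamma$ and $\gamma\ne0$, then $I_{0\gamma}=(\rho_i)$.
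\end{lem}
\begin{proof}
Consider a point of the closed fiber through which several sections pass, say $P_0$ among them. Let $(\pi)$ be the largest of the ideals $I_{0\delta}$ for these sections. It contains all their ideals $I_{\gamma\delta}$, because $I_{\gamma\delta}\subset I_{0\gamma}+I_{0\delta}$.

Blow up the ideal $(t,\pi)$, which is one of the factors. The result is a nodal curve with a new line, whose coordinate is $t/\pi$, and a new node of modulus $\pi$. The sections lift to the smooth locus and meet the new line in at least two points. Their ideals $I_{\gamma\delta}$ are divided by $\pi$. Each of their factors $\cI_\gamma+I_{\gamma\delta}$ pulls back to an invertible ideal times the analogous factor on the new curve.

Repeating this finitely many times separates all sections, and gives a stable curve with the stated charts. It is unique because $O$ is normal and Isom schemes of stable curves are finite.
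\end{proof}

\begin{lem}\label{versal}
The core of the universal curve over a strict or complete local ring of $\oM_{1,\Gamma}$ satisfies the assumption of Lemma~\ref{separate}. Hence the universal curve has the charts described there.
\end{lem}
\begin{proof}
The base is regular, and the moduli $\pi_e$ of the nodes $e$ are part of a regular system of parameters. The ideal $I_{\gamma\delta}$ vanishes exactly on the divisors $\pi_e=0$ for which $e$ separates both $P_\gamma$ and $P_\delta$ from the core. Over the generic point of such a divisor, the universal curve is the blowup of its core at a closed point. This blowup separates the two sections, so the order of vanishing is one.

Thus $I_{\gamma\delta}$ is generated by the product of the moduli along an initial segment of the path from the core to $P_\gamma$. Such products are totally ordered by divisibility.
\end{proof}

\end{document}
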